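\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\RE}{Re}
\newcommand{\bb}{\bar\beta}
\newcommand{\Lo}{\mathring L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bp}{\mathbf p}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\head}[1]{\medbreak\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$}

\title{The heat trace coefficient $a_4$ for spectral boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

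\begin{document}
\maketitle

\begin{abstract}
For an operator of Dirac type with spectral boundary conditions, the heat trace coefficients were known in general up to $a_3$. We compute $a_4$ in every dimension $m\ge4$, and its localized version for $m\ge5$. There is no restriction on the metric near the boundary, on the zeroth order part of the operator, or on the endomorphism in the boundary condition. For $m=4$ we obtain the value at zero of the zeta function. For the spin Dirac operator this value is in general not a conformal invariant.

\noindent Subject Code: Primary 58J50; Secondary 58J32, 58J35.
\end{abstract}

Let $M$ be a compact Riemannian manifold of dimension $m=n+1\ge4$ with smooth boundary $\Sigma$, and let $P:C^\infty(E_1)\to C^\infty(E_2)$ be an operator of Dirac type between Hermitian bundles. Write $P_\cB$ for its realization under the spectral boundary condition of Atiyah, Patodi and Singer \cite{APS}, and put $D_\cB=P_\cB^*P_\cB$. Grubb and Seeley \cite{GS95} proved that, for real $F\in C^\infty(M)$ and $t\downarrow0$,
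\begin{equation}\label{heat}
\Tr_{L^2}\{Fe^{-tD_\cB}\}=\sum_{k=0}^{m}a_k(F,D,\cB)\,t^{(k-m)/2}+a_m'(F,D,\cB)\log t+o(1).
\end{equation}
The logarithm is absent when $F=1$ \cite{G03}, and then $a_m=\zeta(0)+\dim\ker D_\cB$. For $m=4$ this number governs the scaling of one-loop amplitudes in quantum cosmology \cite{DE}.

Dowker, Gilkey and Kirsten \cite{DGK} found $a_0$, $a_1$ and $a_2$, and Gilkey and Kirsten \cite{GK} found $a_3$. The corresponding eta coefficients are studied in \cite{GKP}. To our knowledge, $a_4$ has been available only for structures that are products near the boundary \cite{GS96} and for special geometries such as the ball \cite{DE,DAKB}. Here we treat the general case.

We compare $D_\cB$ with the Dirichlet problem by means of the Dirichlet-to-Neumann operator, as in \cite{BFK,G03}, and expand that operator using a Riccati equation, as in \cite{LU,KL}. The index theorem and conformal variations were already used for this problem in \cite{DGK,GK}. What makes $a_4$ accessible is a parity argument: after averaging over $P$ and $P^*$, only terms with one or three normal derivatives remain.

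Let $x$ be the distance to $\Sigma$, let $\Sigma_x$ be its level sets, and let $e_m=\partial_x$. Orthonormal indices $i,j,k,l$ run up to $m$, tangential indices $a,b,c$ run up to $n$, and repeated indices are summed. The leading symbol of $P$ extends to a skew-adjoint Clifford module structure $\gamma$ on $E_1\oplus E_2$. Choose a compatible unitary connection $\nabla$ and write $P=\gamma_i\nabla_i+\psi$. The curvatures $\tau=R_{ijji}$ and $\rho_{ij}=R_{ikkj}$ are positive on the sphere; $\tau_\Sigma$ and $\rho^\Sigma$ are their analogues on $\Sigma_x$. The twisting curvature $W_{ij}$ is the curvature of $\nabla$ minus $\frac14R_{ijkl}\gamma_k\gamma_l$. The second fundamental form $L$ is the identity for the unit ball. We set
\[
h=\tfrac1nL_{aa},\qquad \Lo=L-h,\qquad \lambda_j=\operatorname{tr}\Lo^j,\qquad
c_a=\gamma_m^{-1}\gamma_a,\qquad \nabla^T_a=\nabla_a-\tfrac12L_{ab}c_b .
\]
The connection $\nabla^T$ is compatible with the Clifford module structure $c$. A semicolon denotes differentiation with $\nabla$. A colon denotes tangential differentiation with $\nabla^T$; this differs from \cite{GK}.

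Split $\gamma_m^{-1}\psi=\phi+\kappa$ with $\phi$ Hermitian and $\kappa$ skew-Hermitian. Given a Hermitian endomorphism $\theta$ of $E_1|_\Sigma$, put
\[
A(x)=c_a\nabla^T_a+\phi\ \text{ on }\Sigma_x,\qquad A=A(0),\qquad A_\theta=A+\theta .
\]
The condition $\cB$ requires the boundary value to lie in the negative spectral subspace of $A_\theta$. This is the condition of \cite{GK} with $\Theta=\theta+\frac12L_{aa}$.

Write a Laplace type operator as $-(\nabla_i\nabla_i+E)$ using its canonical connection, and let $\Omega$ be the curvature of that connection. Its Dirichlet coefficient is \cite{BGa}
\begin{align}
a_4^{\rm Dir}=\frac{(4\pi)^{-m/2}}{360}\Big[&\int_M\Tr\{60E_{;kk}+60\tau E+180E^2+30\Omega_{ij}\Omega_{ij}+12\tau_{;kk}+5\tau^2-2|\rho|^2+2|R|^2\}\notag\\
+&\int_\Sigma\Tr\{-120E_{;m}-18\tau_{;m}+(120E+20\tau+4R_{bmbm})L_{aa}-12R_{ambm}L_{ab}\notag\\
&\quad+4R_{abcb}L_{ac}+\tfrac{40}{21}L_{aa}L_{bb}L_{cc}-\tfrac{88}7L_{ab}L_{ab}L_{cc}+\tfrac{320}{21}L_{ab}L_{bc}L_{ca}\}\Big].\label{dir}
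\end{align}
We need two operations on endomorphisms, both symmetric for the trace pairing, and three constants:
\begin{gather*}
\check X=X+\tfrac1nc_aXc_a,\qquad X^L=\Lo_{ab}c_aXc_b,\qquad
\bb=\pi\beta(m)=\sqrt\pi\,\Gamma(\tfrac m2)/\Gamma(\tfrac{m+1}2),\\
d_1=\tfrac n{16(n-1)}\big(2+(n-2)\bb\big),\qquad
d_2=\tfrac n{16(n-1)}\big(\tfrac{8-2n}3+(n-2)\bb\big).
\end{gather*}
With $\{X,Y\}=XY+YX$, define
\begin{align*}
\mathcal U_1={}&-\tfrac1{12}\tau_\Sigma+(n-1)\phi^2-\tfrac n2\phi\check\phi,\\
\mathcal U_2={}&\bb\Big(-\tfrac1{16}\rho_{mm}+\tfrac{n(5n-11)}{128}h^2-\tfrac{7n+11}{64(n+2)}\lambda_2\Big)+d_1\Big(\tfrac{\lambda_2}{n+2}-2\kappa\check\kappa\Big),\\
\mathcal V_1={}&\tfrac{(n+1)\bb}{384}\Big(nh^3+\tfrac{6h\lambda_2}{n+2}+\tfrac{8\lambda_3}{(n+2)(n+4)}\Big)
+d_2\Big(\tfrac{h\lambda_2}{n+2}+\tfrac{2\lambda_3}{(n+2)(n+4)}-2h\kappa\check\kappa-\tfrac{4\kappa\kappa^L}{n(n+2)}\Big),\\
\mathcal V_2={}&-\tfrac1{4(n-1)}\Big(\check\theta\big(2\phi_{;m}-2h\phi+2c_aW_{ma}-\{c_a,\kappa_{:a}\}\big)+\theta_{:a}\{c_a,\check\kappa\}
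-2\kappa[\theta,\check\theta]-(n+1)\kappa[\theta,\check\phi]\Big)\\
&-\tfrac14\big(\check\kappa[\theta,\phi]+\kappa[\check\theta,\phi]\big)-\tfrac1{2n}\theta^L\phi
+\tfrac{4-n\bb}{8(n-1)}h\theta\check\theta+\tfrac{4-2n-n\bb}{4n(n-1)(n+2)}\theta\theta^L,\\
\mathcal A={}&\tfrac12a_4^{\rm Dir}(P^*P)+\tfrac12a_4^{\rm Dir}(PP^*)\\
&+(4\pi)^{-m/2}\Big[\partial_x\big|_{x=0}\int_{\Sigma_x}\Tr\big\{\tfrac{n\bb}{4(n-1)}\mathcal U_1+\mathcal U_2\big\}+\int_\Sigma\Tr\{\mathcal V_1+\mathcal V_2\}\Big].
\end{align*}
The $x$-derivative can be expanded using $\partial_x\,{\rm dvol}=-nh\,{\rm dvol}$ and $L_{ab;m}=L_{ac}L_{cb}+R_{ammb}$.

To localize, let $\mathcal A(\ep)$ be the same expression formed from the metric $e^{2\ep F}g$ and the data
\begin{equation}\label{data}
\nabla_X-\tfrac\ep4[\gamma(X),\gamma(dF)],\qquad e^{-\ep F}\big(\psi-\tfrac\ep2\gamma(dF)\big),\qquad e^{-\ep F}\big(\theta+\tfrac\ep2F_{;m}\big)
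\end{equation}
in place of $\nabla_X$, $\psi$, $\theta$. Put $f=F|_\Sigma$, $w=f_{:a}c_a$, and
\begin{align*}
\mathcal W={}&\frac{\Lo_{ab}f_{:ab}}{4(n-1)(n+2)}-\frac{(\phi+\theta)\{w,\check\kappa\}}{4(n-1)}
+\frac{f_{:aa}\theta}{2n(n-2)}-\frac{w[\phi,n\check\theta-4\theta]+2w[\theta,\check\theta]}{4(n-1)(n-2)}\\
&+\frac{n\bb-2}{8(n-1)}\,w\Big(\check\kappa_{;m}+[\kappa,\check\kappa]-(n-2)h\check\kappa+\frac{4\kappa^L}{n(n+2)}\Big).
\end{align*}

\begin{theorem}\label{main}\
\begin{enumerate}
\item If $m\ge5$, then $a_4(1,D,\cB)=\mathcal A$. If $m=4$, then $a_4(1,D,\cB)=\mathcal A+\frac12\ind P_\cB$.
\item If $m\ge5$, then for every real $F\in C^\infty(M)$,
\[
(m-4)\,a_4(F,D,\cB)=\partial_\ep\mathcal A(\ep)\big|_{\ep=0}+(4\pi)^{-m/2}\int_\Sigma\Tr\mathcal W .
\]
\item Let $m=4$, let $P$ be the chiral Dirac operator of a spin structure, let $\theta=0$, and let $C$ be the Weyl tensor. Then
\begin{align*}
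\zeta(0)+\dim\ker D_\cB={}&\tfrac12\ind P_\cB+\tfrac{11}{360}\chi(M)-\tfrac1{640\pi^2}\int_M|C|^2\\
&+\tfrac1{320\pi^2}\int_\Sigma\big(\Lo_{ab}\rho^\Sigma_{ab}-2\Lo_{ab}C_{ammb}-\tfrac57\lambda_3\big).
\end{align*}
\end{enumerate}
\end{theorem}

One case is not covered, namely $m=4$ with non-constant $F$. There $a_4(F,D,\cB)$ is in general non-local and is accompanied by a logarithm.

We first reduce the problem to the boundary. On a collar, identify $E_2$ with $E_1$ by $\gamma_m$, trivialize by parallel transport for the unitary connection $\nabla_m+\kappa$, and multiply sections by the square root of the volume ratio. Since $c_a\nabla_a=c_a\nabla_a^T-\frac12L_{aa}$, we get
\[
P=\partial_x+A(x),\qquad P^*=-(\partial_x-A(x)),
\]
with $A(x)$ self-adjoint on the fixed space $L^2(\Sigma,E_1)$. A prime denotes $\partial_x$, so $X'=X_{;m}+[\kappa,X]$ on endomorphisms. For $(y,\xi)\in T^*\Sigma$ and a large parameter $z=\mu^2$, put
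\begin{gather*}
r=|\xi|,\qquad v=\xi/r,\qquad s=\ii\,c(v),\qquad\omega=\sqrt{r^2+z},\\
u=r/\omega,\qquad p=\omega+r,\qquad q=\omega-r,\qquad\nu=(4p\omega r)^{-1}.
\end{gather*}
Thus $s^2=1$ and $A$ has principal symbol $rs$. Let $\av\cdot$ be the mean over unit covectors $v$.

Let $\Psi^d_j$ be the class of pseudodifferential families on $\Sigma$ whose symbols satisfy
\[
|\partial_y^\alpha\partial_\xi^\beta\partial_z^l\sigma|\le C(1+|\xi|)^{-j-|\beta|}(\mu+|\xi|)^{d-2l}
\]
and have an expansion in terms homogeneous in $(\xi,\mu)$ for $|\xi|\ge1$, with remainders satisfying the same bound for $j+1,j+2,\dots$ (compare \cite{G96}). Such a family has order $d-j$. The usual composition formula holds, and $\Psi^d_j\Psi^{d'}_{j'}\subset\Psi^{d+d'}_{j+j'}$. For $X\in\Psi^d_j$ and $d$ sufficiently negative, integration of the symbol gives
\begin{equation}\label{trace}
\Tr_{L^2}X=\sum_{j\le i<n}\mu^{d+n-i}(2\pi)^{-n}\int_{T^*\Sigma}\Tr\sigma_{d-i}(y,\xi,1)+O(\mu^d\log\mu).
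\end{equation}

Fix a large integer $N$. By the Laplace transform, $a_4(1,D,\cB)$ is the coefficient of
\begin{equation}\label{norm}
(-1)^{N-1}\Gamma(N+\tfrac{3-n}2)\,\mu^{n-3-2N}
\end{equation}
in $\Tr_{L^2}\partial_z^{N-1}(D_\cB+z)^{-1}$. Let $\co X$ be the coefficient of \eqref{norm} in $\Tr_{L^2}\partial_z^NX$. By \eqref{trace} this is defined for $X\in\Psi_0^{-1}$, and also for $X\in\Psi^0_0$ if $n\ge4$. It vanishes on commutators and depends only on the term of degree $-3$ in the symbol. If that term has trace $G(r,z)H(y,v)$, then
\begin{equation}\label{J}
\co X=-(4\pi)^{-m/2}J[G]\int_\Sigma\av H,\qquad
J[G]=\frac{4\sqrt\pi\,(-1)^N}{\Gamma(\frac n2)\Gamma(N+\frac{3-n}2)}\int_0^\infty\partial_z^NG\big|_{z=1}r^{n-1}dr .
\end{equation}
We call $-J[G]\av H$ the \emph{contribution} of this term.

Let $K$ be the Poisson operator of the Dirichlet problem for $P^*P+z$, and let $Q\varphi=-(PK\varphi)|_\Sigma$. The operators $Q$ and $\Lambda=(A^2+z)^{1/2}$ are classical with parameter, of order $1$, and each $z$-derivative lowers their order by two \cite[Section 2]{G03}. In particular they lie in $\Psi^1_0$. Define $Q(x)$ in the same way on $\Sigma_x$. Solutions then satisfy $\partial_x\varphi=-(Q+A)\varphi$, and substituting this in the equation gives
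\begin{equation}\label{ric}
Q'=Q^2+\{Q,A\}-z .
\end{equation}
As $\Lambda$ has the scalar principal symbol $\omega$, it follows that $Q\sim\sum_{l\ge0}Q_l$, where
\begin{equation}\label{rec}
Q_0=\Lambda-A,\qquad\{\Lambda,Q_l\}=Q_{l-1}'-\sum_{0<j<l}Q_jQ_{l-j}.
\end{equation}
Here $Q_l\in\Psi_0^{1-l}$ is determined up to order $-\infty$ and contains exactly $l$ normal derivatives.

Let $\Pi$ be any classical orthogonal projection with principal symbol $\frac12(1-s)$. The condition $\varphi|_\Sigma\in\Ran\Pi$ is well posed for $P$, and its adjoint condition is given by $1-\Pi$ \cite{G99}. Write $P_\Pi$ and $D_\Pi$ for the realizations, and set
\[
\cR=\Pi(\Pi Q\Pi)^{-1}\Pi,\qquad\cR_0=\Pi(\Pi Q_0\Pi)^{-1}\Pi,\qquad T=\Tr_{L^2}\partial_z^{N-1}(\cR\,\partial_zQ).
\]
Let $\cT_l$ be the sum of the terms with $l$ normal derivatives in the formal series $\log(1+\cR_0\sum_{j\ge1}Q_j)$. Thus $\cT_1=\cR_0Q_1$ and $\cT_l\in\Psi_0^{-l}$.

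\begin{lemma}\label{recipe}\
\begin{enumerate}
\item We have $\cR,\cR_0\in\Psi^{-1}_0$ and $T=\Tr_{L^2}\partial_z^{N-1}\{(D_\Pi+z)^{-1}-(D_{\rm Dir}+z)^{-1}\}$.
\item A variation of $Q$ changes $T$ by $\Tr_{L^2}\partial_z^N(\cR\,\delta Q)$. A variation of $\Pi$ changes $T$ by $2\RE\Tr_{L^2}\partial_z^N(\cR QZ)$, where $Z=(1-\Pi)(\delta\Pi)\Pi$.
\item If $\Pi$ is the negative spectral projection of $A_\theta$, then
\[
a_4(1,D,\cB)=\tfrac12\delta_{m,4}\ind P_\cB+\tfrac12a_4^{\rm Dir}(P^*P)+\tfrac12a_4^{\rm Dir}(PP^*)+\co{\cT_1}+\co{\cT_3}.
\]
\end{enumerate}
\end{lemma}

\head{Proof.} Green's formula gives $(Q\varphi,\varphi)=\|PK\varphi\|^2+z\|K\varphi\|^2$ and $\partial_zQ=K^*K$. For the form of $D_\Pi+z$, the form domain is the orthogonal sum of $H^1_0$ and $K(H^{1/2}\cap\Ran\Pi)$. Hence the difference of the resolvents is $K\cR K^*$, and cyclicity of the trace gives the formula for $T$.

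The trace inequality and the elliptic estimate for $P_\Pi$ give $\Pi Q\Pi\ge c\mu\Pi$. Since $\partial_z\cR=-\cR(\partial_zQ)\cR$, we get $\|\partial_z^l\cR\|=O(\mu^{-1-2l})$. The principal symbol of $\Pi Q\Pi$ is the scalar $p$ on the range of $\frac12(1-s)$. So there is $\tilde\cR=\Pi\tilde\cR\Pi\in\Psi_0^{-1}$ with $H=\Pi-\Pi Q\tilde\cR\in\bigcap_j\Psi^0_j$. Then $\cR=\tilde\cR+\tilde\cR^*H+H^*\cR H\in\Psi_0^{-1}$. As $Q-Q_0$ is uniformly bounded, the same argument applies to every operator on the segment from $Q_0$ to $Q$. This proves (1).

The first claim of (2) follows from $\delta(\cR\,\partial_zQ)-\partial_z(\cR\,\delta Q)=[\cR\,\partial_zQ,\cR\,\delta Q]$. By unitary conjugation, varying $\Pi$ is equivalent to taking $\delta Q=[Q,Z-Z^*]$. This gives the second claim.

To prove (3), integrate (2) along the segment from $Q_0$ to $Q$:
\[
T=T_0+\Tr_{L^2}\partial_z^N(\cT_1+\cT_2+\cT_3)+O(\mu^{n-4-2N}),\qquad T_0=\Tr_{L^2}\partial_z^{N-1}(\cR_0\,\partial_zQ_0).
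\]
The problem for $P^*$ is obtained by replacing $(A(x),\theta,\Pi)$ with $(-A(x),-\theta,1-\Pi)$. For a symbol of order $d$, let $\iota$ replace each term $\sigma_{d-j}(y,\xi)$ by $(-1)^j\sigma_{d-j}(y,-\xi)$. This operation respects composition, $\partial_x$ and $\partial_z$. It fixes $z$ and changes the sign of $A(x)$ and $A_\theta$. It therefore carries the symbols of $\Pi$, $Q_l$ and $\cR_0$ to the corresponding symbols for $P^*$. Consequently, passing from $P$ to $P^*$ multiplies $\co{\cT_l}$ by $(-1)^{3-l}$.

Likewise, the sum of the two operators in $T_0$, for $P$ and for $P^*$, has a term of degree $-3-2N$ that is odd in $\xi$. We must check that \eqref{trace} reaches this term even when $n=3$. The operator $\Lambda_\theta=(A_\theta^2+z)^{1/2}$ commutes with $\Pi$, and $Q_0-\Lambda_\theta\in\Psi^0_{-1}$. Hence
\[
\cR_0-\Pi\Lambda_\theta^{-1}=-\cR_0(Q_0-\Lambda_\theta)\Pi\Lambda_\theta^{-1}\in\Psi^{-2}_{-1},\qquad
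\cR_0\,\partial_zQ_0-\tfrac12\Pi\Lambda_\theta^{-2}\in\Psi^{-3}_{-1}.
\]
So the sum of the two operators $\cR_0\partial_zQ_0$ is the classical family $\frac12\Lambda_\theta^{-2}$ plus an element of $\Psi^{-3}_{-1}$. For both pieces the required coefficient is the convergent integral of the homogeneous term. The total is therefore zero.

We have now computed the sum of the coefficients $a_4$ for $P$ and $P^*$. Their difference is $\delta_{m,4}\ind P_\cB$, because the two heat traces differ by the index. \qed

\medskip
Next we collect some identities. For an endomorphism $X$, let $X^e=\frac12(X+sXs)$ and $X^o=\frac12(X-sXs)$ be its even and odd parts, which commute and anticommute with $s$. Put $\ell=r'/r$ and $\Xi=s's$. In a parallel frame $\xi'=L\xi$, so
\begin{equation}\label{Xi}
\ell=L_{ab}v_av_b,\qquad v'=Lv-\ell v,\qquad s'=\ii c(v')+[\kappa,s],\qquad\Xi=\tfrac12[c(v),c(Lv)]+2\kappa^o .
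\end{equation}
The \emph{two-term symbol} of an operator consists of the first two terms of its Weyl symbol at the centre of normal coordinates, in a synchronous frame for $\nabla^T$. Such symbols compose by
\[
\sigma\tilde\sigma+\tfrac1{2\ii}(\partial_{\xi_a}\sigma\,\tilde\sigma_{:a}-\sigma_{:a}\partial_{\xi_a}\tilde\sigma).
\]
The bracket term has zero integrated trace. The symbols $r$ and $s$ are parallel, and $\partial_{\xi_a}s=\ii c_a^o/r$. For a product $G$ of powers of $r,\omega,p$, write $G\circ X=\frac12\{G(|A|),X\}$. Let $S=\operatorname{sgn}A$.

\begin{lemma}\label{tools}\
\begin{enumerate}
\item Let $J_j=J[\omega^{-3}u^j]$ for $j\ge-2$. Then $J_0=4$, $J_1=n\bb$ and $J_{j+2}=\frac{n+j}{j+3}J_j$. Moreover $J[r\partial_rG]=-nJ[G]$, and
\[
J[\nu]=\tfrac1{n-1},\qquad J[u\nu]=\tfrac{n\bb-2}{2(n-1)},\qquad J[p^{-1}r^{-2}]=\tfrac4{(n-1)(n-2)}.
\]
\item If $H(x,y,\xi)$ is homogeneous of degree $0$, then $\av{H'}=\av H'+n\av{(\ell-h)H}$.
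\item For $X,Y$ independent of $v$, we have
\begin{gather*}
\av{X^o}=\tfrac12\check X,\qquad\av{\ell X^o}=\tfrac h2\check X+\tfrac{X^L}{n(n+2)},\qquad\av\Xi=\check\kappa,\qquad\av{\ell\,\Xi}=2\av{\ell\kappa^o},\\
\av{\Tr\Xi\{c_a^o,X^e\}}=\Tr X\{c_a,\check\kappa\},\qquad
\av{\Tr w[X^e,Y^o]}=\tfrac12\Tr w[X,\check Y-\tfrac2nY],\\
\av{\Tr\Xi[X^e,Y^o]}=\Tr\big\{-\tfrac{X^LY}{n+2}+\tfrac12\big(\check\kappa[X,Y]-\kappa[\check X,Y]+\kappa[X,\check Y]\big)\big\},\\
\Tr w\big([\check X,Y]+[X,\check Y]\big)=\tfrac{2(n+1)}n\Tr w[X,Y].
\end{gather*}
\item The two-term symbols of $S$, $G(|A|)$ and $A'$ are $s+\phi^o/r$, $G+G_rs\phi^e$ and $r(\ell s+s')+\Upsilon$, where
$\Upsilon=c_aW_{ma}+\phi_{;m}+[\kappa,\phi]-\frac12\{c_a,\kappa_{:a}\}$.
\item Up to terms two orders lower, $G_1\circ(G_2\circ X)=(G_1G_2)\circ X$ and $G(|A|)XG(|A|)=G^2\circ X$.
\end{enumerate}
\end{lemma}

\head{Proof.} A beta integral gives $J_j=2\sqrt\pi\,\Gamma(\frac{n+j}2)/\{\Gamma(\frac n2)\Gamma(\frac{j+3}2)\}$. The rule for $r\partial_r$ is an integration by parts. The other values in (1) follow from
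\[
r\partial_r(p^{-1}r^{-2})=-2p^{-1}r^{-2}-4\nu,\qquad p^{-1}r^{-2}+4\nu=\omega^{-3}u^{-2},\qquad4(1+u)\nu=\omega^{-3}u^{-1}.
\]
For (2), differentiate $\int e^{-r^2}H\,d\xi={\rm const}\cdot\sqrt{\det g}\,\av H$ in $x$.

The mean of a monomial of degree $2j$ in $v$ is the sum over pairings of its indices, divided by $n(n+2)\cdots(n+2j-2)$. This gives the first line of (3); the term $[c(v),c(Lv)]$ drops out because $L$ is symmetric. The next formula holds because $\{\Xi,c_a^o\}=\{\Xi,c_a\}$ is even.

For odd $H$ we have $\Tr H[X^e,Y^o]=\frac12\Tr H[X+sXs,Y]$. If $H=\frac12[c(v),c(Lv)]$, then $\av H=0$, $Hs=-sH=\ii c(v')$ and $\av{v'_av_b}=\Lo_{ab}/(n+2)$. This produces the term $X^LY$. If $H=2\kappa^o$, the expression equals
\[
\tfrac12\Tr\big(\kappa[X,Y]+\kappa[sXs,Y]-s\kappa s[X,Y]-\kappa[X,sYs]\big),
\]
and we use $\av{sXs}=X-\check X$. The Clifford relations give $\check w=\frac{2(n-1)}nw$ and $c_a[w,X]c_a=2[w,X]-[w,c_aXc_a]$. The latter identity yields the last line of (3). Repeating the calculation for $\kappa$ with $w$ in its place then gives the remaining formula.

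The first two symbols in (4) follow from the two-term symbol $r^2+2rs\phi^e$ of $A^2$. Under a metric variation $\dot g$, the spin Dirac operator varies by
\[
-\tfrac12\dot g_{ab}c_a\nabla^T_b+\tfrac14c(d\operatorname{tr}\dot g-\operatorname{div}\dot g);
\]
see \cite[Theorem 5.1]{BGM}. Here $\dot g=-2L$. The volume factor cancels the term $d\operatorname{tr}\dot g$, and the twisting connection adds $c_aW_{ma}$. Thus $[\nabla_m,A]=\frac12\{L_{ab}c_b,\nabla^T_a\}+c_aW_{ma}+\phi_{;m}$. Adding
\[
[\kappa,A]=\tfrac12\{[\kappa,c_a],\nabla^T_a\}-\tfrac12\{c_a,\kappa_{:a}\}+[\kappa,\phi]
\]
proves (4). The errors in (5) are double commutators with operators whose principal symbols are scalar. \qed

\medskip
From now on $\Pi$ and $\Pi_0$ are the negative spectral projections of $A_\theta$ and $A$, and $\bp=\Lambda+|A|$. Operator identities are understood modulo smoothing operators, so kernels of boundary operators play no role.

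\begin{lemma}\label{values}\
\begin{enumerate}
\item $(4\pi)^{m/2}\co{\cT_3}=\partial_x\int_{\Sigma_x}\Tr\mathcal U_2+\int_\Sigma\Tr\mathcal V_1$.
\item $(4\pi)^{m/2}\co{\Pi_0\bp^{-1}Q_1}=\frac{n\bb}{4(n-1)}\partial_x\int_{\Sigma_x}\Tr\mathcal U_1$.
\item $(4\pi)^{m/2}\co{\cT_1-\Pi_0\bp^{-1}Q_1}=\int_\Sigma\Tr\mathcal V_2$.
\item Let $m\ge5$, let $\Pi(\ep)$ be the negative spectral projection of $e^{-\ep f/2}A_\theta e^{-\ep f/2}$, and put $Z=(1-\Pi)\big(\frac12f-\partial_\ep\Pi(\ep)|_{\ep=0}\big)\Pi$. Then
\[
(m-4)a_4(F,D,\cB)=\partial_\ep\mathcal A(\ep)|_{\ep=0}+2\RE\co{\cR QZ}.
\]
\item In the situation of (4), $2(4\pi)^{m/2}\RE\co{\cR QZ}=\int_\Sigma\Tr\mathcal W$.
\end{enumerate}
\end{lemma}

\head{Remark.} Lemma \ref{recipe} (3) and assertions (1)--(3) give Theorem \ref{main} (1). Assertions (4) and (5) give Theorem \ref{main} (2). We deduce Theorem \ref{main} (3) afterwards.

\head{Proof of (1).} Since $\cT_3$ has order $-3$, only principal symbols enter. We may thus solve \eqref{ric} for matrices, with $(y,\xi)$ fixed and $A=rs$. Decompose into blocks along the eigenspaces of $s$. These have equal dimension, since $s$ anticommutes with $c(v^\perp)$. The derivative $\dot H=H'-\frac12[\Xi,H]$ annihilates $s$. With $\se=s'_{+-}$ and $X=Q_{+-}$, equation \eqref{ric} gives
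\begin{align*}
\dot Q_{--}&=Q_{--}^2-2rQ_{--}-z+\Delta,\qquad\Delta=X^*X-\tfrac12(\se^*X+X^*\se),\\
\dot X&=Q_{++}X+XQ_{--}+\tfrac12(\se Q_{--}-Q_{++}\se).
\end{align*}
Write $Q_{--}=pe^\eta$, and let subscripts count normal derivatives. The symbol of $\cT_3$ has trace $\Tr\eta_3$. We have $\omega'=\ell u^2\omega$ and $u'=\ell u(1-u^2)$. To first order, \eqref{rec} gives $Q_{--}=p(1+\eta_1)$ and $Q_{++}=q(1-\eta_1)$, with $\eta_1=\ell u/2\omega$. The equation for $X$ then yields
\begin{equation}\label{X}
X_1=-\tfrac u2\se,\qquad X_2=-\tfrac u{4\omega}\big(\dot\se+2(1-u^2)\ell\se\big).
\end{equation}
Hence
\[
\Delta_2=\tfrac{u(u+2)}4\se^*\se,\qquad\Delta_3=\tfrac{u(1+u)}{8\omega}\big((\se^*\se)^{\textstyle\cdot}+4(1-u^2)\ell\,\se^*\se\big).
\]
As $\eta_1$ is scalar, up to third order the equation for $Q_{--}$ reads
\[
2\omega\sinh\eta+2r(\cosh\eta-1)=\ell u+\dot\eta-p^{-1}\Delta e^{-\eta}.
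\]
It follows that
\begin{align*}
\eta_2&=\tfrac1{2\omega}\big(\dot\eta_1-\tfrac{\Delta_2}p\big)-\tfrac u2\eta_1^2
=\tfrac1{8\omega^2}\Big(2u\ell'+(2u-5u^3)\ell^2-\big(u+\tfrac u{1+u}\big)\se^*\se\Big),\\
\eta_3&=\tfrac1{2\omega}\big(\dot\eta_2-\tfrac{\Delta_3-\eta_1\Delta_2}p\big)-u\eta_1\eta_2-\tfrac16\eta_1^3 .
\end{align*}
Put $\sk=\Tr(s')^2=2\Tr\se^*\se$. Then
\begin{align*}
32\,\omega^3\Tr\eta_3={}&\Big(2u\ell''+(6u-18u^3)\ell\ell'+\big(2u-\tfrac{70}3u^3+30u^5\big)\ell^3\Big)\Tr1\\
&-\big(2u+\tfrac u{1+u}\big)\sk'-(6u-4u^2-8u^3)\ell\sk .
\end{align*}
We apply Lemma \ref{tools} (1), noting that $\omega^{-3}(1+u)^{-1}=4u\nu$. The contribution is
\[
-\tfrac{n\bb}{32}\big\langle2\ell''+\tfrac{3-9n}2\ell\ell'+\tfrac{15n^2-10n-1}{12}\ell^3\big\rangle\Tr1+d_1\av{\sk'}+(d_2-nd_1)\av{\ell\sk}.
\]
Lemma \ref{tools} (2) gives $\int_\Sigma\av{H'}=\partial_x\int_{\Sigma_x}\av H+n\int_\Sigma\av{\ell H}$. Using this for $H=\ell',\ell^2,\sk$, we find that $(4\pi)^{m/2}\co{\cT_3}$ equals
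\begin{equation}\label{T3}
\partial_x\int_{\Sigma_x}\Big\langle-\tfrac{n\bb}{32}\big(2\ell'+\tfrac{3-5n}4\ell^2\big)\Tr1+d_1\sk\Big\rangle
+\int_\Sigma\Big\langle\tfrac{n(n+1)\bb}{384}\ell^3\Tr1+d_2\ell\sk\Big\rangle .
\end{equation}
By \eqref{Xi},
\begin{align*}
\ell'&=R_{ammb}v_av_b+3|Lv|^2-2\ell^2,\\
\sk&=-\Tr\Xi^2=\Tr\big\{|Lv|^2-\ell^2-4\kappa\kappa^o-2\kappa[c(v),c(Lv)]\big\}.
\end{align*}
The required means are therefore
\begin{gather*}
\av{\ell^2}=h^2+\tfrac{2\lambda_2}{n(n+2)},\qquad\av{\ell'}=\tfrac{\rho_{mm}}n+h^2+\tfrac{(3n+2)\lambda_2}{n(n+2)},\\
\av{\ell^3}=h^3+\tfrac{6h\lambda_2}{n(n+2)}+\tfrac{8\lambda_3}{n(n+2)(n+4)},\qquad\av\sk=\Tr\big\{\tfrac{\lambda_2}{n+2}-2\kappa\check\kappa\big\},\\
\av{\ell\sk}=\Tr\big\{\tfrac{h\lambda_2}{n+2}+\tfrac{2\lambda_3}{(n+2)(n+4)}-2h\kappa\check\kappa-\tfrac{4\kappa\kappa^L}{n(n+2)}\big\}.
\end{gather*}
Substituting them in \eqref{T3} proves (1). \qed

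\head{Proof of (2).} From \eqref{rec} and $\{\Lambda,\Lambda'\}=\{A,A'\}$ we obtain
\begin{equation}\label{Q1}
\{\Lambda,\{\Lambda,Q_1\}\}=-\{Q_0,A'\}.
\end{equation}
Since $Q_0\Pi_0=\bp\Pi_0$, cyclicity gives
\[
\co{\Pi_0\bp^{-1}Q_1}=-\tfrac12\co{\Pi_0\Lambda^{-2}A'}=\tfrac14\co{S\Lambda^{-2}A'}.
\]
The last step uses that the term of degree $-3$ in $\Lambda^{-2}A'$ is odd in $\xi$. By the Laplace transform, the right side is the coefficient of $t^{(3-n)/2}$ in $-\frac t4\Tr_{L^2}(SA'e^{-tA^2})$. Now
\begin{align*}
\Tr_{L^2}(SA'e^{-tA^2})&=\tfrac1{\sqrt\pi}\int_0^\infty\Tr_{L^2}(AA'e^{-(t+\sigma)A^2})\,\sigma^{-1/2}d\sigma,\\
\Tr_{L^2}(AA'e^{-tA^2})&=-\tfrac1{2t}\partial_x\Tr_{L^2}e^{-tA(x)^2}.
\end{align*}
The coefficient of $t^{1-n/2}$ in $\Tr_{L^2}e^{-tA(x)^2}$ is $(4\pi)^{-n/2}\int_{\Sigma_x}\Tr\mathcal U_1$, by \cite[Theorem 4.1]{BGb}. The later terms contribute only at lower order. Hence the coefficient we seek is $\partial_x\int_{\Sigma_x}\Tr\mathcal U_1$ multiplied by
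\[
\tfrac18(4\pi)^{-n/2}\,\Gamma(\tfrac{n-1}2)/\Gamma(\tfrac n2)=(4\pi)^{-m/2}\tfrac{n\bb}{4(n-1)}.
\]
This proves (2). \qed

\head{Proof of (3).} Here blocks of operators refer to the spectral subspaces of $A$. The range of $\Pi$ is the graph of an operator $Z=Z_{+-}$ of order $-1$. Its invariance under $A_\theta$ means that
\[
\{|A|,Z\}=-\theta_{+-}-\theta_{++}Z+Z\theta_{--}+Z\theta_{-+}Z .
\]
So up to order $-3$ we have $Z=Z_1+Z_2$, where $Z_1=-(2r)^{-1}\circ\theta_{+-}$ and $Z_2$ has symbol $(2r)^{-2}(s[\theta^e,\theta^o])_{+-}$. Since $\cR_0=(\Pi_0+Z)(\bp+Z^*Q_0Z)^{-1}(\Pi_0+Z^*)$, the quantity to be computed is
\begin{equation}\label{three}
2\RE\co{Z_1^*Q_1\bp^{-1}}+2\RE\co{Z_2^*Q_1\bp^{-1}}+\co{\bp^{-1}Z^*Q_1Z-\bp^{-1}Z^*Q_0Z\bp^{-1}Q_1}.
\end{equation}
The last two terms involve only principal symbols. By \eqref{X} and the first order values of $Q_{++}$ and $Q_{--}$, their traces are
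\begin{equation}\label{cubic}
-\tfrac\nu2\Tr\Xi[\theta^e,\theta^o]\qquad\text{and}\qquad-2\eta_1\tfrac qp\Tr Z^*Z=-\tfrac{1-u}2\nu\ell\Tr\theta\theta^o .
\end{equation}

For the first term, take the $+-$ block of \eqref{Q1}:
\[
\{\Lambda,\{\Lambda,(Q_1)_{+-}\bp^{-1}\}\}=-A'_{+-}-z\bp^{-1}A'_{+-}\bp^{-1}.
\]
Since $1+z/p^2=2\omega/p$, Lemma \ref{tools} (5) gives $(Q_1)_{+-}\bp^{-1}=-(2p\omega)^{-1}\circ A'_{+-}$, up to terms two orders lower. The first term of \eqref{three} is therefore $\co{A'\,(\nu\circ\frac12(\theta-S\theta S))}$. By Lemma \ref{tools} (4), the second factor has two-term symbol
\[
\nu\theta^o+\tfrac{\nu_r}2s[\phi^e,\theta^o]-\tfrac\nu{2r}s\big(\{\phi^o,\theta^o\}+[\theta^e,\phi^o]\big)+\tfrac\nu{4r}s\big(\{c_a^o,\theta_{:a}^e\}-[c_a^o,\theta_{:a}^o]\big).
\]
Multiply by $r(\ell s+s')+\Upsilon$, take the trace of the part of degree $-3$, and add \eqref{cubic}. The result is
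\begin{multline*}
\nu\Tr\Big\{\theta^o\Upsilon-\ell\theta^o\phi-\tfrac12\Xi[\theta^e,\phi^o+\theta^o]+\tfrac14\Xi\{c_a^o,\theta^e_{:a}\}\Big\}\\
+\tfrac{r\nu_r}2\Tr\Xi[\phi^e,\theta^o]-\tfrac{1-u}2\nu\ell\Tr\theta\theta^o .
\end{multline*}
By Lemma \ref{tools} (1), its contribution is
\begin{multline*}
-\tfrac1{n-1}\Big\langle\Tr\Big\{\theta^o\Upsilon-\ell\theta^o\phi-\tfrac12\Xi[\theta^e,\phi^o+\theta^o]+\tfrac14\Xi\{c_a^o,\theta^e_{:a}\}-\tfrac n2\Xi[\phi^e,\theta^o]\Big\}\Big\rangle\\
+\tfrac{4-n\bb}{4(n-1)}\av{\ell\Tr\theta\theta^o}.
\end{multline*}
Each mean is listed in Lemma \ref{tools} (3). Inserting them and the value of $\Upsilon$ gives $\Tr\mathcal V_2$. \qed

\head{Proof of (4).} The data \eqref{data} define the operator $P(\ep)=e^{-m\ep F/2}Pe^{(m/2-1)\ep F}$ for the metric $e^{2\ep F}g$. Identify the $L^2$ spaces with those of $g$ by the square roots of the volume ratios. Then $P(\ep)$ becomes $Pe^{-\ep F}$, and its boundary operator becomes $e^{-\ep f/2}A_\theta e^{-\ep f/2}$. The kernel of the latter has constant dimension, so $\Pi(\ep)$ is smooth in $\ep$. By Theorem \ref{main} (1), which is now established, the pair $(P(\ep),\Pi(\ep))$ has coefficient $\mathcal A(\ep)$.

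Let $\tilde\Pi(\ep)$ be the orthogonal projection on $e^{\ep f/2}\Ran\Pi$. It equals $H(H+H^*-1)^{-1}$ with $H=e^{\ep f/2}\Pi e^{-\ep f/2}$. So it is a smooth classical family with principal symbol $\frac12(1-s)$, and
\[
(1-\Pi)\,\partial_\ep\tilde\Pi|_{\ep=0}\,\Pi=\tfrac12(1-\Pi)f\Pi .
\]
The realization of $P(\ep)$ defined by $\tilde\Pi(\ep)$ is unitarily equivalent to $P_\cB e^{-\ep F}$. Its Laplacian is $D(\ep)=e^{-\ep F}D_\cB e^{-\ep F}$, and
\[
\partial_\ep\Tr_{L^2}e^{-tD(\ep)}\big|_{\ep=0}=-2t\,\partial_t\Tr_{L^2}\{Fe^{-tD_\cB}\}.
\]
The symbol estimates behind Lemma \ref{recipe} (1) remain valid after differentiation in $\ep$, so the resolvent expansions may be differentiated term by term. Thus the coefficient $a_4$ of $(P(\ep),\tilde\Pi(\ep))$ has derivative $(m-4)a_4(F,D,\cB)$. By Lemma \ref{recipe} (2), the derivatives for the two families of projections differ by $2\RE\co{\cR QZ}$. \qed

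\head{Proof of (5).} Now blocks, $S$, $\bp$ and $\circ$ refer to $A_\theta$. Accordingly $\Phi=\phi+\theta$ replaces $\phi$ in the symbols of $S$ and $G(|A_\theta|)$. Write $Z=\frac12f_{+-}+Z^c$. From $[A_\theta,f]=w$, and by differentiating the relation that $\Pi(\ep)$ commutes with its boundary operator, we get
\[
\{|A_\theta|,f_{+-}\}=w_{+-},\qquad\{|A_\theta|,Z^c\}=-\tfrac12[\,|A_\theta|,f_{+-}].
\]
Hence $f_{+-}=(2r)^{-1}\circ w_{+-}$ up to order $-3$. Also $Z^c$ has order $-2$, with principal symbol
\[
-\tfrac1{8r^2}\big(-\ii v_aw_{:a}+\{\Phi^e,w^o\}\big)_{+-}.
\]

Expand $\cR Q(1-\Pi)\sim\sum_l\cN_l$ by the number of normal derivatives. Then $\cN_0$ has order $-1$, and $\cN_l$ has order $-l$ for $l\ge1$. Since $m\ge5$, the coefficients $a_4$ of $P_\Pi$ and of its adjoint agree for every projection. We may therefore average over $P$ and $P^*$. For $P^*$, the operator $Z$ is replaced by $-Z^*=-\iota(\frac12f_{+-})+\iota(Z^c)$. The parity argument of Lemma \ref{recipe} thus keeps the even $l$ against $f_{+-}$ and the odd $l$ against $Z^c$:
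\[
2\RE\co{\cR QZ}=2\RE\co{\cN_1Z^c}+\RE\co{\cN_2f_{+-}}+\RE\co{\cN_0f_{+-}}.
\]
We evaluate these three terms. Note that for odd symbols $X,Y$ with $X$ Hermitian, $2\RE\Tr X_{-+}Y_{+-}$ equals $\Tr XY$ if $Y$ is Hermitian, and $\Tr XsY$ if $Y$ is skew.

The principal symbol of $\cN_1$ is $p^{-1}X_1^*$. So the first term has trace
\[
\tfrac\nu4\Tr\big\{-\ii s'v_aw_{:a}+\Xi\{\Phi^e,w^o\}\big\}.
\]
By \eqref{Xi} and Lemma \ref{tools} (3), the mean of this trace, without the factor $\frac\nu4$, is $\Tr\big\{-\frac{\Lo_{ab}f_{:ab}}{n+2}+\Phi\{w,\check\kappa\}\big\}$. Since $J[\nu]=\frac1{n-1}$, we obtain the first two terms of $\mathcal W$.

The principal symbol of $\cN_2$ is $p^{-1}(X_2-\eta_1X_1)^*$. We have $\dot\se=s''_{+-}$ and $(s'')^os=\Xi'$. So by \eqref{X} the second term has trace
\[
-\tfrac{u\nu}4\Tr w\big(\Xi'+(2-u-2u^2)\ell\,\Xi\big).
\]
Now $4(2-u-2u^2)u\nu=\omega^{-3}(1-2u)+4u\nu$, whence $J[(2-u-2u^2)u\nu]=-(n-2)J[u\nu]$. The contribution is therefore $\frac{n\bb-2}{8(n-1)}\Tr w\av{\Xi'-(n-2)\ell\,\Xi}$. By Lemma \ref{tools} (2), the mean equals
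\[
\check\kappa_{;m}+[\kappa,\check\kappa]-nh\check\kappa+2\av{\ell\,\Xi}.
\]
This gives the second line of $\mathcal W$.

For the third term, put $V=Q_0-(\Lambda_\theta-A_\theta)$. The identity $Q_0^2+\{Q_0,A\}=z$ becomes
\[
\{\Lambda_\theta,V\}=\{\Lambda_\theta-A_\theta,\theta\}+\{V,\theta\}-V^2 .
\]
So $V=V_1+V_2$ up to order $-2$, where $\{\Lambda_\theta,V_1\}=\{\Lambda_\theta-A_\theta,\theta\}$. The principal symbol of $V_1$ is $\theta-us\theta^e$. The odd part of the symbol of $V_2$ is $\{\theta^e,\theta^o\}/2\omega$. Lemma \ref{tools} (5) gives $\bp^{-1}(V_1)_{-+}=p^{-1}\circ\theta_{-+}$. Hence, up to order $-3$,
\[
\cN_0=\bp^{-1}V_{-+}-\bp^{-1}V_{--}\bp^{-1}V_{-+}=p^{-1}\circ\theta_{-+}+\tfrac1{2p\omega}\big(s[\theta^e,\theta^o]\big)_{-+}.
\]
The first summand yields $\frac14\co{\theta\,((2pr)^{-1}\circ[S,w])}$. The two-term symbol of $[S,w]$ is
\[
2sw^o+\tfrac1r\big([\Phi^o,w]+\tfrac12\{c_a^o,w_{:a}\}\big).
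\]
So the third term has trace
\[
\tfrac1{8pr^2}\Tr\theta\big([\Phi^o,w]+\tfrac12\{c_a^o,w_{:a}\}\big)-\tfrac18\partial_r\big(\tfrac1{pr}\big)\Tr w[\Phi^e,\theta^o]-\tfrac\nu2\Tr w[\theta^e,\theta^o].
\]
We have $J[\partial_r(pr)^{-1}]=(1-n)J[p^{-1}r^{-2}]$ and $\av{\frac12\{c_a^o,w_{:a}\}}=-\frac{n-1}nf_{:aa}$. The contribution is thus
\[
-\tfrac1{4(n-1)(n-2)}\Tr\Big\{w[\theta,\check\Phi]+(n-1)w[\Phi,\check\theta-\tfrac2n\theta]-\tfrac{2(n-1)}nf_{:aa}\theta\Big\}+\tfrac1{4(n-1)}\Tr w[\theta,\check\theta].
\]
By the last identity of Lemma \ref{tools} (3), the first two summands combine to $w[\Phi,n\check\theta-4\theta]$. This gives the two remaining terms of $\mathcal W$. \qed

\head{Proof of Theorem \ref{main} (3).} Here $n=3$, $\bb=\frac43$, $d_1=\frac5{16}$, $d_2=\frac3{16}$, $\phi=\kappa=\theta=0$ and $\Tr1=2$. Thus
\[
\tfrac12\mathcal U_1+\mathcal U_2=-\tfrac1{24}\tau_\Sigma-\tfrac1{12}\rho_{mm}+\tfrac18h^2-\tfrac{17}{240}\lambda_2,\qquad
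\mathcal V_1=\tfrac1{24}h^3+\tfrac{13}{240}h\lambda_2+\tfrac1{72}\lambda_3 .
\]
Write $\Lo\cdot H=\Lo_{ab}H_{ab}$ and $R^\perp_{ab}=R_{ammb}$. The equation for $L_{ab;m}$, the variation of total scalar curvature, the contracted Bianchi identity and the Gauss equation give
\begin{gather*}
h'=h^2+\tfrac13(\rho_{mm}+\lambda_2),\qquad\lambda_2'=4h\lambda_2+2\lambda_3+2\Lo\cdot R^\perp,\\
\partial_x\int_{\Sigma_x}\tau_\Sigma=\int_\Sigma(2\Lo\cdot\rho^\Sigma-h\tau_\Sigma),\qquad
\partial_x\int_{\Sigma_x}\rho_{mm}=\int_\Sigma(\tfrac12\tau_{;m}-L_{ab}\rho_{ab}),\\
\tau_\Sigma=\tau-2\rho_{mm}+6h^2-\lambda_2,\qquad h\lambda_2=\Lo\cdot(\rho^\Sigma-\rho+R^\perp)+\lambda_3 .
\end{gather*}
We give all integrands in units of $2(4\pi)^{-2}/360$. The terms $\mathcal U_1,\mathcal U_2,\mathcal V_1$ produce
\[
-15\tau_{;m}+45h\tau-30h\rho_{mm}+60h^3+9h\lambda_2-46\lambda_3+\Lo\cdot(30\rho-51R^\perp-30\rho^\Sigma).
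\]
In \eqref{dir} we have $E=-\frac\tau4$, and the mean of $\Tr\Omega_{ij}\Omega_{ij}$ over the two chiralities is $-\frac18|R|^2\Tr1$. Integrating $\tau_{;kk}$ leaves the interior integrand $\frac{11}4(|R|^2-4|\rho|^2+\tau^2)-\frac92|C|^2$ and the boundary integrand
\[
15\tau_{;m}-34h\tau+8h\rho_{mm}-16h^3+8h\lambda_2+\tfrac{320}{21}\lambda_3+\Lo\cdot(16R^\perp-4\rho).
\]
The Chern--Gauss--Bonnet formula reads $32\pi^2\chi(M)=\int_M(|R|^2-4|\rho|^2+\tau^2)+\int_\Sigma\mathcal E$, where
\[
\mathcal E=4h\tau-8h\rho_{mm}+16h^3-8h\lambda_2+\tfrac{16}3\lambda_3-8\Lo\cdot(\rho-R^\perp).
\]
Add the two boundary integrands, subtract $\frac{11}4\mathcal E$, and eliminate $h\lambda_2$. What remains is
\[
9\Lo\cdot\rho^\Sigma-18\Lo\cdot(R^\perp-\tfrac12\rho)-\tfrac{45}7\lambda_3 .
\]
Since $\Lo\cdot(R^\perp-\frac12\rho)=\Lo_{ab}C_{ammb}$, the proof is complete. \qed

\head{Remark.} On the unit ball with $\psi=0$ and $\theta=0$, Theorem \ref{main} (1) gives
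\[
a_4=(4\pi)^{-m/2}\operatorname{vol}(S^n)\Tr1\cdot n(n-5)\Big(\frac{5n-8}{945}-\frac{(7n-13)\bb}{384}\Big).
\]
This agrees with the Bessel function computation in \cite{DAKB}. For $m=4$ and $\Tr1=2$ it is the value $\frac{11}{360}$ of \cite{DE}.

Under the change $g\to e^{2\ep F}g$, every term in Theorem \ref{main} (3) is invariant except the integral of $\Lo\cdot\rho^\Sigma$. The first variation is $-\frac1{320\pi^2}\int_\Sigma\Lo_{ab}f_{:ab}$. Hence $\zeta(0)+\dim\ker D_\cB$ is a conformal invariant if $\Sigma$ is totally umbilic, and fails to be one whenever $\Lo_{ab:ab}\not\equiv0$.

Finally, for self-adjoint $P_\cB$, differentiating $a_4(1,D,\cB)$ along $P+\ep$ gives $-2$ times the third eta coefficient. The term quadratic in $\theta$ obtained in this way differs from the one in the arXiv version of \cite{GKP}, a formula we have not used. The difference appears to arise because the constant there is derived from the product formula of \cite{GS96}, which covers only $\theta=0$.

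\end{document}
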